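\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Gaps between squarefrees have a fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\gamma$-th moment of the gaps between squarefree integers obeys the asymptotic formula asked for by Erd\H{o}s, for every $0\le\gamma<(10+2\sqrt3)/3=4.488\ldots$. The formula was previously known for $\gamma<3.75$. We deduce it from a bound for the number of intervals of length $H$ in which the squarefrees have the wrong density. This bound holds with no restriction on the size of $H$.
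\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moments of gaps between squarefrees}

Denote by $s_1<s_2<\cdots$ the squarefree natural numbers, and by $N_S(x)$ the number of them which do not exceed $x$. The classical estimate $N_S(x)=x/\zeta(2)+O(\sqrt x)$ shows that the average gap $s_{k+1}-s_k$ is $\zeta(2)$. We are interested in how often a gap can be much longer than this.

Gaps of a fixed length $h$ can be counted by an elementary sieve. Mirsky \cite{Mirsky} showed that the limit
\[
\alpha(h)=\lim_{X\to\infty}\frac1X\,|\{k:\ s_{k+1}\le X,\ s_{k+1}-s_k=h\}|
\]
exists. Long gaps are harder to control, because they may be produced by squares of primes too large for a sieve to handle. Our knowledge of them is measured by the range of $\gamma$ in which
\begin{equation}\label{eq:erdos}
\sum_{s_{k+1}\le X}(s_{k+1}-s_k)^\gamma\sim C(\gamma)X,\qquad C(\gamma)=\sum_{h\ge1}\alpha(h)h^\gamma<\infty .
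\end{equation}

In 1951 Erd\H{o}s \cite{Erdos} proved \eqref{eq:erdos} for $0\le\gamma\le2$, and he asked whether it holds for all $\gamma\geq0$; this is Problem 145 in \cite{Bloom}. Hooley \cite{Hooley} reached $\gamma\le3$. The range was then extended to $\gamma<29/9$ by Filaseta \cite{Filaseta}, to $\gamma<43/13$ by Filaseta and Trifonov \cite{FT96}, and to $\gamma<11/3$ and $\gamma<59/16$ by Huxley \cite{Huxley97,Huxley00}. The best result to date, $\gamma<15/4$, is due to Chan \cite{Chan}. Granville \cite{Granville} showed that the $abc$ conjecture implies \eqref{eq:erdos} for all $\gamma$.

Our main result takes the problem past the fourth moment. Put
\[
\gamma_0=\frac{10+2\sqrt3}{3}=4.4880\ldots .
\]

\begin{thm}\label{thm:moments}
The asymptotic formula \eqref{eq:erdos} holds for every $0\le\gamma<\gamma_0$.
\end{thm}

\subsection{Exceptional intervals}

Let $N_S(n,H)$ be the number of squarefrees in $(n,n+H]$. Gorodetsky, Mangerel and Rodgers \cite{GMR} proved that for a random $n\le X$ this count is asymptotically Gaussian, with variance of order $\sqrt H$, when $H\to\infty$ and $H=X^{o(1)}$. They also deduced from their moment estimates that $N_S(n,H)=0$ for at most $O_k(XH^{-3k/2})$ integers $n\le X$, provided that $H\le X^{c/k}$ for a certain constant $c>0$. The difficulty in \eqref{eq:erdos} lies with the larger values of $H$ which this proviso leaves out. We prove a bound for all $H$.

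\begin{thm}\label{thm:exceptional}
Let $\delta>0$ and $\gamma<\gamma_0$. For all $X\ge1$ and all integers $H\ge1$,
\[
\Big|\Big\{n\le X:\ \Big|N_S(n,H)-\frac H{\zeta(2)}\Big|>\delta H\Big\}\Big|\ll_{\gamma,\delta}XH^{1-\gamma}.
\]
\end{thm}

\begin{proof}[Deduction of Theorem \ref{thm:moments}]
Fix $\gamma<\gamma'<\gamma_0$. If $s_{k+1}-s_k>2H$, then $N_S(n,H)=0$ for the $H$ integers $n\in[s_k,s_k+H)$. By Theorem \ref{thm:exceptional} with $\delta=1/2$, there are $O(XH^{-\gamma'})$ such gaps below $X$. Summing dyadically, the gaps longer than $H_0$ contribute $O(XH_0^{\gamma-\gamma'})$ to the sum in \eqref{eq:erdos}, uniformly in $X$. We apply Mirsky's theorem to the other gaps, and let $X\to\infty$ and then $H_0\to\infty$.
\end{proof}

\begin{rem}
These results fall short of a full answer to Erd\H{o}s's question, which would imply that all gaps below $X$ are $X^{o(1)}$. They also do not extend the Gaussian law of \cite{GMR} to intervals whose length is a fixed power of $X$. Theorem \ref{thm:exceptional} concerns only deviations of order $H$.
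\end{rem}

\subsection{Notation and conventions}

The letter $p$ denotes a prime and $H$ a positive integer. Implied constants may depend on $\gamma$, $\delta$ and on auxiliary parameters such as $\e$ and the degrees of polynomials. They never depend on $X$, $H$, $D$ or on the position of an interval. The constants in exponents of the form $O(\e)$ and $O(\tau)$ are absolute.

\subsection{The structure of the proof}

An interval of length $H$ can be exceptional only if it contains many integers $p^2m$ with $p>H$. After a dyadic decomposition we may suppose that it contains at least $H^{1-\e}$ of them with $D<p\le2D$. We call such an interval rich. Write $H=X^\eta$, $D=X^a$ and $X/D^2=X^b$. We prove two complementary estimates.

In Section \ref{sec:count} we bound the number of rich intervals by counting the tuples of integers $p^2m$ inside them, as in \cite{Hooley,Filaseta}. Following Huxley \cite{Huxley97}, we regard the triples belonging to three given primes as lattice points in a box, and sort them by the rank of their span. Chan \cite{Chan} singles out the middle case, of rank two, as the obstacle to further progress. We treat it in a new way. A lattice with many points in a plane has a short vector, this vector is a triple of the same kind at a smaller scale, and such triples are rare.

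In Section \ref{sec:det} we show, subject to a mild side condition, that there are no rich intervals at all when $\eta(1-\eta)>ab$. The published estimates for individual intervals stop near $H=X^{1/5}$ \cite{FT92,Pandey} and are not enough for us, so we prove what we need in full. We use the determinant method of Bombieri and Pila \cite{BP}, in the approximate form which Heath-Brown \cite{HB} and Reuss \cite{Reuss} applied to other problems about squarefrees. It places the points $(p,m)$ on a small number of algebraic curves, but one curve may carry a power of $X$ points. We therefore form a second determinant from many curves at once. The points on each curve can be chosen very close together, and this compensates for the longer range in which the curves must be found.

The two estimates are combined in Section \ref{sec:end}. The critical case is $H\approx X^{0.145}$ and $D\approx X^{0.229}$.

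\section{A reduction to large square factors}

Fix $0<\e<1/100$. From now on $H$ is large and $X\ge H$.

\begin{defn}
Let $D\ge H$. We say that $n$ is \emph{$D$-rich} if at least $H^{1-\e}$ integers in $(n,n+H]$ are divisible by the square of a prime in $(D,2D]$. We write $R=R(X,H,D)$ for the number of $D$-rich $n\in(X,2X]$.
\end{defn}

\begin{lem}\label{lem:reduce}
The number of $n\in(X,2X]$ with $|N_S(n,H)-H/\zeta(2)|>\delta H$ is
\[
\ll XH^{-4}+\sum_{\substack{D=2^jH\le H^5\\ j\ge0}}R(X,H,D).
\]
\end{lem}

\begin{proof}
Let $z=\lceil8/\delta\rceil$. The number of integers in $(n,n+H]$ divisible by no $p^2$ with $p\le z$ is $H\prod_{p\le z}(1-p^{-2})+O(2^z)$, and the product is within $1/z$ of $1/\zeta(2)$. The primes $z<p\le H$ remove at most $H/z+\pi(H)$ more. So if $n$ is counted in the lemma, then at least $\delta H/2$ integers in $(n,n+H]$ are divisible by some $p^2$ with $p>H$.

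The number of $n\in(X,2X]$ for which a prime $p>H^5$ occurs is at most $H\sum_{p>H^5}3X/p^2\ll XH^{-4}$. Every other such $n$ is $D$-rich for one of the $O(\log H)$ values of $D$ in the sum.
\end{proof}

For $r\in\{2,3,4\}$, a \emph{configuration} is a tuple $(n_1,\dots,n_r;p_1,\dots,p_r)$ in which the $p_i\in(D,2D]$ are distinct primes and
\[
p_i^2\mid n_i,\qquad X<n_i\le3X,\qquad|n_i-n_1|\le H,\qquad\gcd(n_1,n_2)\le H^{3\e}.
\]
Let $T_r$ be the number of configurations.

\begin{lem}\label{lem:config}
We have $R\ll H^{1-r+4\e}\,T_r$.
\end{lem}

\begin{proof}
Let $n$ be $D$-rich, and let $\mathcal A$ be the set of integers in $(n,n+H]$ having a square factor of the required kind. Attach a prime to each element of $\mathcal A$. These primes are distinct, as $p^2>H$. The interval contains at most $2H^2/g^2$ ordered pairs of distinct multiples of $g$. Hence the number of pairs with greatest common divisor exceeding $H^{3\e}$ is $O(H^{2-3\e})=o(|\mathcal A|^2)$. Thus $n$ gives $\gg H^{r(1-\e)}$ configurations. Each configuration arises from at most $H$ values of $n$.
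\end{proof}

\section{Counting rich intervals}\label{sec:count}

This section is devoted to the following bounds. The first three are of a classical kind, and the new one is (d).

\begin{prop}\label{prop:count}
Let $D\ge H$ and $M=X/D^2$.
\begin{enumerate}
\item[(a)] For $r=3,4$ we have $R\ll H^{O(\e)}(XD^{-r}+D^r)$.
\item[(b)] We have $R\ll H^{O(\e)}(XD^{-2}+D^2H^{-1})$.
\item[(c)] If $R>0$, then $3M\ge H^{1-\e}$ and $R\ll H^{O(\e)}M^2H^{-1}$.
\item[(d)] If $X\le H^{24}$, then
\[
R\ll H^{O(\e)}\big(XD^{-3}+D^3H^{-2}+X^{2/3}H^{-2/3}D^{-1/3}\big).
\]
\end{enumerate}
\end{prop}

\subsection{Preliminaries on lattices}

Consider a lattice in $\R^r$, $r\le3$, with successive minima $\lambda_1\le\dots\le\lambda_r$ with respect to some norm. By Minkowski's second theorem, $\prod\lambda_i$ is comparable to the covolume divided by the volume of the unit ball. The number of lattice points of norm at most $t$ is
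\begin{equation}\label{eq:lattice}
\ll\prod_{i\le r}\max(1,t/\lambda_i);
\end{equation}
see for instance \cite{Henk}. We use the norm
\[
\|(n_1,\dots,n_r)\|=\max\Big(\frac{|n_1|}{3X},\ \max_{i\ge2}\frac{|n_i-n_1|}{H}\Big),
\]
for which every configuration lies in the unit ball.

Given distinct primes $p_1,p_2\in(D,2D]$, let $\cL=p_1^2\Z\times p_2^2\Z$, with successive minima $\rho_1\le\rho_2$. Then
\begin{equation}\label{eq:Z}
\frac1{\rho_1\rho_2}\asymp Z:=\frac{XH}{D^4}.
\end{equation}
A line through the origin contains at most $H^{3\e}$ points of $\cL$ with positive coordinates and $\gcd(n_1,n_2)\le H^{3\e}$.

\subsection{Proof of (a), (b) and (c)}

Fix the primes $p_i$ and the differences $n_i-n_1$. Then $n_1$ is determined modulo $\prod p_i^2$. Hence $T_r\ll D^rH^{r-1}(XD^{-2r}+1)$, and (a) follows from Lemma \ref{lem:config}.

For (b), fix $p_1,p_2$. If $\rho_2\le1$, there are $O(Z)$ configurations by \eqref{eq:lattice} and \eqref{eq:Z}. Otherwise they lie on one line, and there are at most $H^{3\e}$. Thus $T_2\ll D^2(Z+H^{3\e})$.

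For (c), note that $p^2m$ and $p'^2m$ differ by more than $H$ when $p,p'>D$ are distinct. So the integers $p^2m$ in a rich interval have distinct cofactors $m\le3M$, and $3M\ge H^{1-\e}$. Now write $n_i=p_i^2m_i$ and fix $m_1,m_2$. In a configuration,
\[
\Big|\frac{p_1}{p_2}-\sqrt{\frac{m_2}{m_1}}\Big|\ll\frac HX .
\]
The fractions $p_1/p_2$ are at least $1/(4D^2)$ apart, so there are $O(1+H/M)=O(H^\e)$ choices for the primes. Thus $T_2\ll M^2H^\e$.

\subsection{Proof of (d)}

If $D^6\le3X$, then (d) follows from (a) with $r=3$. So assume that $D^6>3X$, and fix $p_1,p_2$. For each $p_3$, let $Y=Y(p_3)$ be the number of configurations with these three primes. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $p_1^2\Z\times p_2^2\Z\times p_3^2\Z$.

In a configuration $n_1$ determines $n_3$, because $p_3^2>2H$. So if all the pairs $(n_1,n_2)$ that occur are proportional, then $Y\le H^{3\e}$. If $\lambda_3\le1$, then $Y\ll XH^2/D^6$ by \eqref{eq:lattice}.

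Call $p_3$ \emph{planar} if neither of these holds. Then $\lambda_2\le1<\lambda_3$. The configurations lie in the plane spanned by independent lattice vectors $\mathbf b_1,\mathbf b_2$ of norms $\lambda_1,\lambda_2$. This plane projects onto the whole $(n_1,n_2)$-plane, so $\mathbf b_1,\mathbf b_2$ project to independent vectors of $\cL$. Therefore
\[
\lambda_2\ge\rho_2\qquad\text{and}\qquad Y\ll(\lambda_1\lambda_2)^{-1}.
\]
Moreover $\lambda_1\ge1/H$. Otherwise the coordinates of $\mathbf b_1$ would all equal one nonzero multiple of $(p_1p_2p_3)^2$, and this number exceeds $3X$.

Let $t\in[1/H,1]$ be a power of two, and consider the planar $p_3$ with $t/2<\lambda_1\le t$. Each of them has
\begin{equation}\label{eq:Y}
Y\ll\frac1{t\max(t,\rho_2)}.
\end{equation}
We count these primes through the vector $\mathbf b_1=(n_1,n_2,n_3)$. The pair $(n_1,n_2)$ is a nonzero point of $\cL$ of norm at most $t$. In particular $t\ge\rho_1$, and the number of possible pairs is
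\[
\ll\frac t{\rho_1}\max\Big(1,\frac t{\rho_2}\Big)\asymp Z\,t\max(t,\rho_2).
\]
Given the pair, there are $O(tH)$ choices for $n_3$. We have $n_3\ne0$, since otherwise $|n_1|,|n_2|\le2H$, which forces $\mathbf b_1=0$. As $|n_3|\le4H^{24}$ and $p_3>H$, each $n_3$ allows $O(1)$ primes $p_3$.

Combining this count with \eqref{eq:Y}, the primes under consideration contribute $O(ZHt)$ to $\sum Y(p_3)$. There are $O(D)$ primes in all, so by \eqref{eq:Y} they also contribute $O(D/t^2)$. Finally
\[
\min(ZHt,\ D/t^2)\le(ZH)^{2/3}D^{1/3}.
\]
We sum over the $O(\log H)$ values of $t$ and over $p_1,p_2$, and obtain
\[
T_3\ll D^3H^{3\e}+XH^2D^{-3}+X^{2/3}H^{4/3}D^{-1/3}\log H.
\]
Lemma \ref{lem:config} now gives (d). \qed

\section{Ruling out rich intervals}\label{sec:det}

Write
\[
H=X^\eta,\qquad D=X^a,\qquad b=1-2a,\qquad\mu=1-\eta .
\]
Throughout this section $X$ is large, $\frac1{10}\le\eta\le a$ and $b\ge\frac1{10}$. Fix an integer $x\in(X,2X]$, put $h=d^2m-x$, and let
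\[
\cP=\{(d,m)\in\Z^2:\ D<d\le2D,\ 0<h\le H\}.
\]
Since $D\ge H$, a point of $\cP$ is determined by either of its coordinates. We write $\cP(I)$ for the set of points with $d\in I$. Define
\begin{equation}\label{eq:omega}
\omega=\min\{1,\ a+2b,\ \max(3a,2b),\ \max(2a,3b)\},
\end{equation}
and note that $\omega\ge1/2$.

\begin{prop}\label{prop:det}
Let $0<\xi\le1/100$, and suppose that
\[
\eta(1-\eta)\ge ab+\xi\qquad\text{and}\qquad\eta\,\omega\ge\tfrac{10}9\,ab .
\]
Then $|\cP|\ll_\xi HX^{-\xi/100}$.
\end{prop}

By a \emph{curve} we mean the zero set of a primitive polynomial $F\in\Z[d,m]$ which is irreducible over $\Q$. By B\'ezout's theorem, a polynomial $G\in\Q[d,m]$ which vanishes at more than $\deg F\cdot\deg G$ points of the curve is divisible by $F$.

The \emph{weight} of $d^im^j$ is $ai+bj$, and $w(F)$ is the largest weight of a monomial of $F$. Thus $w(FG)=w(F)+w(G)$. Let $\cV(\Lambda)$ be the $\Q$-span of the monomials of weight at most $\Lambda$. Its elements have degree at most $10\Lambda$.

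\subsection{Points close together on a curve}

Let $I=(d_0,d_0+DX^{-\nu}]\subseteq(D,2D]$, where $\nu\ge0$. We give a point of $\cP(I)$ the coordinates $(u,v)\in[0,1]^2$ defined by
\begin{equation}\label{eq:uv}
d=d_0(1+X^{-\nu}u),\qquad d^2m=x(1+X^{-\mu}v).
\end{equation}
A curve of degree at most $E$ becomes the zero set of a nonzero real polynomial in $u,v$ of degree $O(E)$. We need the algebraic lemma of Yomdin and Gromov \cite{Gromov,Burguet}, which was brought into the determinant method by Pila and Wilkie \cite{PW}.

\begin{lem}[Yomdin and Gromov]\label{lem:YG}
Let $E,L\ge1$. The zeros in $[0,1]^2$ of a nonzero real polynomial of degree at most $E$ are covered by the images of $O_{E,L}(1)$ maps $\phi\colon(0,1)\to\R^2$ of class $C^L$, each with $C^L$ norm at most $1$.
\end{lem}

Let $E,L,Q$ be fixed. Suppose that a curve of degree at most $E$ contains at least $K$ points of $\cP(I)$, where $K$ is large. By Lemma \ref{lem:YG} and the pigeonhole principle, $Q$ of these points have the form $(u,v)=\phi(t)$ for a single map $\phi$, with all the parameters $t$ in an interval of length $O(1/K)$. We call any subset of such a set a \emph{$K$-bunch}. We also count a single point as a $K$-bunch, for every $K$.

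\begin{lem}\label{lem:bunch}
Suppose that $P_1,\dots,P_L\in\cP(I)$ are partitioned into $K$-bunches of sizes $L_1,L_2,\dots$. If $\psi_1,\dots,\psi_L$ are polynomials in $u,v$ with bounded degrees and coefficients, then
\[
\det(\psi_i(P_k))\ll K^{-\sum_j\binom{L_j}2}.
\]
\end{lem}

\begin{proof}
Within each bunch, replace the values of $\psi_i\circ\phi$ by their successive divided differences. This extracts the Vandermonde determinant of the parameters, which is $O(K^{-\binom{L_j}2})$. The remaining entries are bounded, since the derivatives of $\psi_i\circ\phi$ are.
\end{proof}

\subsection{Points on a single curve}

\begin{lem}\label{lem:curve}
Let $F=0$ be a curve of degree at most $E$ which contains $K$ points of $\cP$, and let $\sigma>0$. Then
\begin{enumerate}
\item[(i)] $K\ll_{E,\sigma}H^{1/3}X^\sigma$;
\item[(ii)] $K\ll_{E,\sigma}X^\sigma$ if $w(F)<\omega$.
\end{enumerate}
\end{lem}

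\begin{proof}
We may assume that $K$ is large, and in particular that $K>E^2$. Then $F$ is absolutely irreducible, since otherwise its rational zeros would lie on two conjugate components. Up to scalars, $F$ is the only polynomial of degree at most $\deg F$ vanishing at the $K$ points. By Cramer's rule its coefficients are therefore $O(X^{O(1)})$. Neither $d$ nor $m$ is constant on the curve. If $h$ is constant, the divisor bound gives $K\ll X^\sigma$, so we assume that it is not.

(i) If $F(0,m)$ is constant, then $d$ divides this nonzero constant at each point, and $K\ll X^\sigma$. The same reasoning applies if $F(d,0)$ is constant. Otherwise the curve has a complex point with $d=0$ and one with $m=0$. The function $d^2m$ then has at least three zeros, counted with multiplicity, on the smooth projective model. So the function field has degree at least $3$ over $\C(h)$. It is generated over $\C(h)$ by $d$, because $m=(x+h)/d^2$. Hence, for any $B\geq1$, the $3B$ functions $d^ih^j$ with $0\le i\le2$ and $0\le j<B$ are linearly independent on the curve.

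Take $I=(D,2D]$ and a $K$-bunch of more than $3BE$ points. By B\'ezout's theorem we can select $3B$ of them at which these functions have nonzero determinant. The determinant is an integer, and $d^ih^j$ is $D^iH^j$ times a polynomial in $u,v$ with bounded coefficients. Lemma \ref{lem:bunch} gives
\[
1\ll D^{3B}H^{3B(B-1)/2}K^{-3B(3B-1)/2}.
\]
Taking $B$ large proves (i).

(ii) By \eqref{eq:omega}, no monomial of $F$ is divisible by $d^2m$ or $dm^2$. So $F=A_1(d)+A_2(m)+c\,dm$. If $A_1$ and $A_2$ both have degree at least $2$, then \eqref{eq:omega} forces both degrees to equal $2$. Thus $F$ is linear in $m$, or linear in $d$, or a conic.

Suppose that $F=G_1(d)m-G_0(d)$ with $G_1$ nonconstant. The polynomials $G_0,G_1$ are coprime, and at each point $G_1(d)$ divides their resultant. Hence $K\ll X^\sigma$. The same holds with $d$ and $m$ interchanged.

Suppose next that $F$ is a conic whose quadratic part has nonzero discriminant $\Delta$. Completing squares gives an equation $y^2-\Delta z^2=N$ with $N\ne0$, in which all quantities are integers of size $O(X^{O(1)})$. It has $O(X^\sigma)$ solutions by the classical divisor-type bound; see \cite[Lemma 3.5]{VW}.

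What remains are graphs of polynomials and parabolas. In each case there is an integral linear form $t$ in $d,m$ such that $d=f_1(t)$ and $m=f_2(t)$ on the curve. Here $f_1,f_2\in\Q[t]$ are nonconstant, of degree at most $E$, and have a common denominator $q\ll X^{O(1)}$.

For a prime $p\mid q$, the set $\{t\in\C_p:|f_i(t)|_p\le1\}$ is a union of at most $E$ closed discs. So the $t\in\Z_p$ with $f_1(t),f_2(t)\in\Z_p$ form at most $E^2$ classes $t_0+p^e\Z_p$, such that $|f_1|_p,|f_2|_p\le1$ on the whole disc $|t-t_0|_p\le p^{-e}$ of $\C_p$. The supremum of a polynomial on the unit disc of $\C_p$ is the largest absolute value of its coefficients. Hence $f_i(t_0+p^eT)\in\Z_p[T]$. By the Chinese remainder theorem and the divisor bound, the integer points of the curve fall into $O(X^\sigma)$ families
\[
(d(T),m(T)),\quad T\in\Z,\qquad\text{with }d(T),m(T)\in\Z[T].
\]

We now differentiate, as in the proof of the $abc$ theorem for polynomials. In each family $h(T)$ is a nonconstant polynomial, and
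\[
h'(T)=d(T)\big(2d'(T)m(T)+d(T)m'(T)\big).
\]
So at a point of $\cP$, either $h'(T)=0$ or $|h'(T)|>D\ge H$. The real $T$ with $0<h(T)\le H$ and $|h'(T)|\ge H$ form $O(1)$ intervals of length at most $1$. Each family therefore contains $O(1)$ points of $\cP$.
\end{proof}

\subsection{The determinant}

\begin{lem}\label{lem:det}
Let $I$ have length $DX^{-\nu}$ with $\frac1{20}\le\nu\le1$. Fix $\Lambda\ge1$, and let $f_1,\dots,f_L$ be the monomials of weight at most $\Lambda$. Suppose that $P_1,\dots,P_L\in\cP(I)$ are partitioned into $X^\kappa$-bunches of sizes $L_j$, and that $\det(f_i(P_k))\ne0$. Then for large $X$,
\[
\kappa\sum_j\binom{L_j}2\le\frac{\Lambda^3}{3ab}\Big(1-\sqrt{\frac{\nu\mu}{ab}}\Big)+O(\Lambda^2),
\]
where the implied constant is absolute.
\end{lem}

\begin{proof}
By \eqref{eq:uv},
\[
d^im^j=d_0^{i-2j}x^j\,(1+X^{-\nu}u)^{i-2j}(1+X^{-\mu}v)^j,
\]
and $d_0^{i-2j}x^j\ll X^{ai+bj}$. Expand the last two factors in Taylor series. We truncate at an order, depending only on $\Lambda$, so high that the determinant changes by $o(1)$.

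By the Cauchy--Binet formula, the truncated determinant is a sum of $O(1)$ terms. They are indexed by sets $\mathcal N$ of $L$ distinct pairs $(k,k')$ of nonnegative integers. By Lemma \ref{lem:bunch}, applied to the monomials $u^kv^{k'}$, the term indexed by $\mathcal N$ is $O(X^{e(\mathcal N)})$, where
\[
e(\mathcal N)=\sum_{i\le L}w(f_i)-\sum_{(k,k')\in\mathcal N}(\nu k+\mu k')-\kappa\sum_j\binom{L_j}2 .
\]
The determinant is a nonzero integer, so $e(\mathcal N)\ge-1$ for some $\mathcal N$.

For $\beta,\beta'\in[\frac1{20},1]$, there are $t^2/(2\beta\beta')+O(t+1)$ pairs with $\beta k+\beta'k'\le t$. Hence the $L$ smallest values of $\beta k+\beta'k'$ have sum $\frac23\sqrt{2\beta\beta'}\,L^{3/2}+O(L)$. We apply this with $(\beta,\beta')=(a,b)$ and $(\nu,\mu)$, and insert $L=\Lambda^2/(2ab)+O(\Lambda)$.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{prop:det}. Put
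\[
\sigma=\xi/100,\qquad\nu_0=\eta-3\sigma,\qquad\nu_1=\eta-2\sigma .
\]
Since $ab\le1/8$ and $\nu_0\mu\ge ab+\xi/2$, we have
\begin{equation}\label{eq:margin}
\sqrt{\nu_0\mu/(ab)}\ge1+\xi .
\end{equation}

\begin{lem}\label{lem:base}
There is an $E=E(\xi)$ with the following property. If $I$ has length $DX^{-\nu}$ with $\nu_0\le\nu\le1$, then $\cP(I)$ is covered by at most $E$ curves of degree at most $E$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:det} with bunches of size one. By \eqref{eq:margin}, its conclusion is false when $\Lambda$ is large in terms of $\xi$. So the matrix $(f_i(P))_{i\le L,\,P\in\cP(I)}$ has rank less than $L$, and some nonzero polynomial in $\cV(\Lambda)$ vanishes on $\cP(I)$. Take its irreducible factors.
\end{proof}

\subsection{Many curves at once}

Fix $E$ as in Lemma \ref{lem:base}. For an interval $I$ of length $DX^{-\nu}$, call a curve of degree at most $E$ \emph{popular on $I$} if it contains at least $X^{\nu_1-\nu}$ points of $\cP(I)$.

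\begin{lem}\label{lem:popular}
There is a $J=J(\xi)$ such that, for $0\le\nu\le\nu_0+\sigma/2$, fewer than $J$ curves are popular on $I$.
\end{lem}

\begin{proof}
Let $\Lambda$ be large in terms of $\xi$ and $E$, and put $J=\lfloor2\Lambda\rfloor+1$. Suppose that $F_1,\dots,F_J$ define distinct popular curves. Write $\kappa=\nu_1-\nu$, so that $\kappa\ge\sigma/2$. By Lemma \ref{lem:curve},
\[
\omega_j:=w(F_j)\ge\omega\qquad\text{and}\qquad\kappa\le\eta/3+\sigma .
\]
In particular $y:=\kappa/\nu_1\le9/25$, and $\nu=(1-y)\nu_1\ge1/20$.

Put $\Lambda_j=\Lambda-\omega_1-\dots-\omega_j$, and let $J'\le J$ be the first index with $\Lambda_{J'}<0$. The multiples of $F_1\cdots F_j$ in $\cV(\Lambda)$ form the space
\[
\cW_j=F_1\cdots F_j\,\cV(\Lambda_j).
\]
Thus $\cW_0=\cV(\Lambda)$ and $\cW_{J'}=0$.

On the $j$-th curve choose an $X^\kappa$-bunch of more than $10\Lambda E$ points. An element of $\cW_{j-1}$ vanishes on this bunch if and only if it lies in $\cW_j$. So we can select $L_j=\dim\cW_{j-1}-\dim\cW_j$ points of the bunch which have the same property. In all we have selected $L=\dim\cV(\Lambda)$ points. A polynomial in $\cV(\Lambda)$ vanishing at all of them lies successively in $\cW_1,\cW_2,\dots$, and so is zero. Hence the determinant in Lemma \ref{lem:det} is nonzero.

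Let $d^rm^{r'}$ be a monomial of $F_j$ of weight $\omega_j$. Then $L_j$ is the number of monomials of weight at most $\Lambda_{j-1}$ which are not divisible by $d^rm^{r'}$. Therefore
\[
L_j=\frac{r\Lambda_{j-1}}b+\frac{r'\Lambda_{j-1}}a+O_E(1)=\frac{\omega_j\Lambda_{j-1}}{ab}+O_E(1).
\]
Since $\omega_j\ge\omega$ and $\sum_{j\le J'}\omega_j\Lambda_{j-1}^2\ge\int_0^\Lambda t^2\,dt$, it follows that
\[
\sum_{j\le J'}\binom{L_j}2\ge\frac{\omega\Lambda^3}{6(ab)^2}-O_E(\Lambda^2).
\]
Lemma \ref{lem:det} now gives
\begin{equation}\label{eq:key}
\sqrt{\frac{\nu\mu}{ab}}+\frac{\kappa\omega}{2ab}\le1+O_E(\Lambda^{-1}).
\end{equation}

On the other hand, $\sqrt{1-y}\ge1-\frac59y$ for $0\le y\le9/25$. By \eqref{eq:margin} and the hypothesis $\eta\omega\ge\frac{10}9ab$, the left side of \eqref{eq:key} is at least
\[
(1+\xi)\Big(1-\frac59y\Big)+\frac59y\cdot\frac{\nu_1}\eta\ge1+\frac45\xi-4\sigma\ge1+\frac\xi2 .
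\]
This is a contradiction when $\Lambda$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

Let $k_0$ be the least integer with $2^{k_0}\ge X^{\nu_0}$. For $0\le k\le k_0$, divide $(D,2D]$ into $2^k$ equal intervals, which we call the intervals of level $k$. Let $\cP_k$ be the set of points of $\cP$ which lie on a curve that is popular on their own interval of level $k$. A curve which is not popular on such an interval $I$ contains fewer than $2^{-k}X^{\nu_1}$ points of $\cP(I)$.

By Lemma \ref{lem:base}, $|\cP\setminus\cP_{k_0}|\le EX^{\nu_1}$. Now let $I$ have level $k<k_0$. A point of $\cP(I)$ in $\cP_{k+1}\setminus\cP_k$ lies on a curve which is popular on one half of $I$ but not on $I$. By Lemma \ref{lem:popular} there are at most $2J$ such curves. Summing over $I$ gives $|\cP_{k+1}\setminus\cP_k|\le2JX^{\nu_1}$. Finally, $\cP_0$ is empty by Lemma \ref{lem:curve}(i). Hence
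\[
|\cP|\ll X^{\nu_1}\log X\ll HX^{-\sigma}.\qed
\]

\section{The bound for exceptional intervals}\label{sec:end}

\subsection{Comparing the two estimates}

Put $g=\gamma_0-1=3.4880\ldots$ and $c=3g-2=5+2\sqrt3$. For $0<a<1/2$ and $b=1-2a$, we define a threshold $\theta$ and an exponent $e$ by the following table.
\[
\begin{array}{l|l|l}
\text{range}&\theta&e\\ \hline
a\le1/7&0.12&\max\{1-4a,\ 4a\}\\
1/7<a\le0.26&\min\{0.86a,\ (1+a)/c,\ 0.147\}&\max\{1-3a,\ 3a-2\eta,\ (2-2\eta-a)/3\}\\
0.26<a\le1/3&\min\{0.57a,\ 0.4b\}&\max\{1-2a,\ 2a-\eta\}\\
a>1/3&0.4(1-2b)&2b-\eta
\end{array}
\]
The four values of $e$ come from parts (a), (d), (b) and (c) of Proposition \ref{prop:count}, in that order. Thus, when $X\le H^{24}$,
\begin{equation}\label{eq:Re}
R\ll X^{e+O(\e)}.
\end{equation}

\begin{lem}\label{lem:numerics}
Let $\omega$ be given by \eqref{eq:omega}.
\begin{enumerate}
\item[(i)] If $\tau\ge0$ and $0<\eta\le\min(a,\theta+\tau)$, then $e+g\eta\le1+4\tau$.
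\item[(ii)] We have $\theta\ge0.12$, $\theta(1-\theta)\ge ab$ and $\theta\omega\ge\frac{10}9ab$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $1-4a+g\eta\le1$ because $\eta\le a$. After adding $g\eta$, every other expression in the last column is increasing in $\eta$ with slope less than $4$. So it suffices to check that it is at most $1$ at $\eta=\theta$. The first row needs $4/7+0.12g\le1$. The second needs
\[
0.86g\le3,\qquad0.78+0.147(g-2)\le1,\qquad(3g-2)\theta\le1+a .
\]
The third needs $0.57g\le2$ and $0.4(g-1)\le1$, and the fourth needs only the latter. All of these hold.

(ii) The bound $\theta\ge0.12$ is immediate. We always have $ab\le1/8$, and $t(1-t)\ge1/8$ for $0.147\le t\le1/2$.

In the first row, $ab\le5/49<0.12\cdot0.88$. In the second row, $t=0.86a$ satisfies $t(1-t)\ge ab$ because $1.2604a\ge0.14$. For $t=(1+a)/c$ we have
\[
t(1-t)-a(1-2a)=(2c^2-1)t^2-(5c-1)t+3 .
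\]
The discriminant of this quadratic is $c^2-10c+13=0$, so it is nonnegative. This is the step which determines $\gamma_0$.

If $a\le1/4$, then $\omega=1$, and $ab\le\theta(1-\theta)\le\frac9{10}\theta$. If $1/4<a\le0.26$, then $\theta=0.147$ and $\omega=2b\ge0.96$, so $\theta\omega>0.14>\frac{10}9\cdot\frac18$.

In the third row, $0.57a>0.147$, while $t=0.4b$ satisfies $t(1-t)\ge ab$ because $0.34b\ge0.1$. Here $\omega=\max(3a,2b)$, so $\theta\omega\ge\min(1.14,1.2)\,ab$.

In the fourth row, $2/15\le\theta\le0.4$, so $\theta(1-\theta)\ge26/225>1/9\ge ab$. Here $\omega\ge3b$. Since $b\le1/3$, we get $\theta\omega\ge1.2(1-2b)b\ge\frac59(1-b)b=\frac{10}9ab$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exceptional}}

We may assume that $\gamma\ge1$ and that $H$ is large. No $n\le2H$ is then exceptional, since $N_S(n,H)=H/\zeta(2)+O(\sqrt H)$ for such $n$. By a dyadic decomposition it suffices to count $n\in(X,2X]$ with $X\ge H$.

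Let $\tau>0$ be small, and take $\e=\tau/2000$. By Lemma \ref{lem:reduce} it is enough to prove that
\begin{equation}\label{eq:goal}
R(X,H,D)\ll XH^{-g+O(\tau)}\qquad(H\le D\le H^5).
\end{equation}
Indeed, the sum over $D$ costs only a factor $\log H$, and $g>\gamma-1$.

If $D^4\le XH^{-4}$, then Proposition \ref{prop:count}(a) with $r=4$ gives $R\ll XH^{-4+O(\e)}$, which suffices. So we may assume that $X\le H^{24}$, and also that $R>0$. Write $H=X^\eta$ and $D=X^a$. Then $\eta\le a$, and by Proposition \ref{prop:count}(c) we have $3X^b\ge H^{1-\e}$. In particular $b>0$.

Suppose that $\eta>\theta+\tau$. Then $\eta>0.12$, so $b\ge1/10$ and $\eta\le a\le0.45$. By Lemma \ref{lem:numerics}(ii) we have $\eta\omega\ge\frac{10}9ab$ and
\[
\eta(1-\eta)-ab\ge(\eta-\theta)(1-\eta-\theta)\ge\tau/10 .
\]
Apply Proposition \ref{prop:det} with $\xi=\tau/10$ and with $x$ a $D$-rich integer. It gives $H^{1-\e}\le|\cP|\ll HX^{-2\e}$, which is false for large $H$.

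Hence $\eta\le\theta+\tau$. By \eqref{eq:Re} and Lemma \ref{lem:numerics}(i), $R\ll X^{1+O(\tau)}H^{-g}$. Since $X\le H^{24}$, this proves \eqref{eq:goal}. \qed

\end{document}
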